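\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\AR}{\mathrm{AR}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Li-Yau estimate under approximate Ricci bounds]{Li-Yau gradient estimate under Gromov-Hausdorff approximate Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Li-Yau gradient estimate
\[
\frac{|\nabla u|^2}{u^2}-\alpha\frac{\partial_tu}{u}\le \frac{N\alpha^2}{2t}+\frac{C(N,\alpha)}{R^2},\qquad \alpha>1,
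\]
without any bound on the curvature or on the boundary. We assume only that every ball of radius $r\le R/3$, rescaled to unit size, is within measured Gromov-Hausdorff distance $(\log (R/r))^{-a}$ of a ball with almost nonnegative $N$-Ricci curvature, where $a=a(N)$. The statement fails for $a=1$. The hypothesis covers integral Ricci bounds with nonconvex boundary, H\"older continuous metrics, and spaces that are not bi-Lipschitz to any space with a lower Ricci bound.
\end{abstract}

\maketitle

\section{Introduction}

Let ${\bf M}^n$ be a compact Riemannian manifold, possibly with boundary, and let $u>0$ solve
\begin{equation}\label{neumann}
\begin{cases}
\partial_tu=\Delta u&\text{in }{\bf M}\times(0,T),\\
\partial_\nu u=0&\text{on }\partial{\bf M}\times(0,T).
\end{cases}
\end{equation}
In \cite{LY}, P. Li and S.T. Yau showed that if $Ric\ge-K$ and the second fundamental form satisfies $II\ge0$, then for every $\alpha>1$:
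\begin{equation}\label{classical}
\frac{|\nabla u|^2}{u^2}-\alpha\frac{\partial_tu}{u}\le\frac{n\alpha^2}{2t}+C(n,\alpha)K .
\end{equation}

Both hypotheses have since been weakened. Following R. Chen \cite{Chen}, J. Wang \cite{Wang} allowed $II\ge-H$ under an interior rolling ball condition, for $\alpha>(1+H)^2$. Q.S. Zhang and M. Zhu \cite{ZZ1,ZZ2} treated the integral Ricci bounds of P. Petersen and G. Wei \cite{PW}, where $|Ric^-|$ is small in $L^p$ for some $p>n/2$. X. Ramos Oliv\'e \cite{RO} combined the two settings, obtaining an estimate in which the gradient term carries a factor that decays exponentially in time.

Later, $L^p$ norms were replaced by Kato constants \cite{Rose,Carron,RW}. If $H_s$ is the Neumann heat kernel, the relevant quantity is
\begin{equation}\label{kato}
k(t)=\sup_{x}\int_0^t\Big(\int_{\bf M}H_s(x,\cdot)|Ric^-|\,dV+\int_{\partial{\bf M}}H_s(x,\cdot)|II^-|\,dA\Big)ds .
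\end{equation}
G. Carron, I. Mondello and D. Tewodrose \cite{CMT} proved that a manifold without boundary with $k(t)<1/(n-2)$ is bi-Lipschitz to an $\RCD(K,N)$ space, that is, a metric measure space with $Ric\ge K$ and dimension at most $N$ in the synthetic sense. M. Bormann and D. Tewodrose \cite{BT} extended this to manifolds with boundary. On $\RCD$ spaces, (\ref{classical}) is known from \cite{GM,Jiang,HZZ}. On the analytic side, F. Baudoin and G. Yang \cite{BY} recently showed that a Li-Yau estimate with unspecified constants is equivalent to volume doubling, the Poincar\'e inequality and the Cheng-Yau estimate taken together; see also \cite{CJKS}.

Each of these geometric hypotheses controls two derivatives of the metric, in a pointwise, integral or synthetic sense. For equations on $\R^n$, however, Schauder theory gives gradient bounds as soon as small balls are close to flat balls at a H\"older rate. We prove the one-sided version of this principle: it is enough that small balls be close to balls of almost nonnegative Ricci curvature, and only in the Gromov-Hausdorff sense.

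By a metric measure space $(X,d,m)$ we mean a proper geodesic space with a Radon measure of full support. A compact manifold with boundary is an example, and its heat equation is (\ref{neumann}).

\begin{definition}\label{def}
Fix $N\ge1$ and $0<\eps<1$. An \emph{$\eps$-model} for a ball $B(x,r)\subseteq X$ is an $\RCD(-\eps r^{-2},N)$ space $(Y,d,\mu)$, together with a metric space $Z=X\cup Y$ containing $X$ and $Y$ isometrically, such that:
\begin{enumerate}
\item[(i)] every point of $B_Z(x,r)$ is within distance $\eps r$ of both $X$ and $Y$;
\item[(ii)] $\left|\int\psi\,dm-\int\psi\,d\mu\right|\le\eps\,\mu(B_Z(x,r))$ for every $r^{-1}$-Lipschitz function $\psi:Z\to[-1,1]$ vanishing outside $B_Z(x,r)$.
\end{enumerate}
We say that $X$ satisfies the \emph{approximate Ricci condition} $\AR(N,a,R)$ if every ball of radius $r\le R/3$ has a $(\log(R/r))^{-a}$-model.
\end{definition}

The models of different balls need not be related. They may be collapsed, and their dimension and topology may vary. Our main theorem is:

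\begin{theorem}\label{main}
For every $N\ge1$ there are constants $a,c,C>0$, depending only on $N$, such that every metric measure space $X$ satisfying $\AR(N,a,R)$ has the following properties.
\begin{enumerate}
\item $X$ is infinitesimally Hilbertian, and volume doubling and the Poincar\'e inequality hold with constant $C$ on balls of radius at most $cR$.
\item If $r\le cR$ and $\Delta u=h$ on $B(x,r)$, then
\begin{equation}\label{poisson}
|\nabla u|(x)\le C\big(r^{-1}\sup|u|+r\sup|h|\big).
\end{equation}
\item Every positive solution of the heat equation on $X\times(0,T)$ satisfies, for every $\alpha>1$ and at every point:
\begin{equation}\label{LY}
\frac{|\nabla u|^2}{u^2}-\alpha\frac{\partial_tu}{u}\le\frac{N\alpha^2}{2t}+\frac{C(N,\alpha)}{R^2}.
\end{equation}
\end{enumerate}
Here solutions are continuous local weak solutions, and $|\nabla u|(x)$ stands for the slope $\lip u(x)=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$.
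\end{theorem}

The next proposition describes the scope of the hypothesis.

\begin{proposition}\label{examples}
Let $a>0$, $\Lambda\ge1$ and $0<\beta\le1$.
\begin{enumerate}
\item[(a)] If ${\bf M}^n$ is compact, $n\ge2$, and $k(t)\le\Lambda t^\beta$ for $t\le1$, then ${\bf M}$ satisfies $\AR(N,a,R)$ for every $N>n$, with $R=R(n,N,a,\Lambda,\beta)$.
\item[(b)] $\AR(n,a,R)$ holds, with $R=R(n,a,\Lambda,\beta)$, for every convex body in $\R^n$ with a metric $g$ satisfying $g\ge\Lambda^{-1}I$ and $\|g\|_{C^\beta}\le\Lambda$. It also holds for $({\bf M}^n,e^{2f}g,e^{h}dV_g)$ if $g$ has $Ric\ge-\Lambda$ and $II\ge0$, and $\|f\|_{C^\beta},\|h\|_{C^\beta}\le\Lambda$.
\item[(c)] There is a family of smooth metrics on $T^3$ satisfying $\AR(3,a,R)$ with a common $R$, whose limit has dimension $1$ on one open set and dimension $2$ on another. For no $K,N'$ are these tori uniformly bi-Lipschitz, with uniformly comparable measures, to $\RCD(K,N')$ spaces.
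\item[(d)] There is a continuous metric on $S^2$ satisfying $\AR(2,1,R)$ that carries a positive solution of the heat equation with $\partial_tu/u$ bounded and $|\nabla u|/u$ unbounded.
\end{enumerate}
\end{proposition}

\begin{remark}
Part (a) includes the setting of \cite{RO}; see Remark \ref{remRO}. Part (c) shows that Theorem \ref{main} cannot be reduced to the $\RCD$ case by a change of metric as in \cite{CMT,BT}. By (d), some rate is necessary and logarithmic rates are of the right type. We do not determine the best exponent $a$. Since a rate is required, the theorem does not contain the results that only assume $k(t)$ to be small at one time.
\end{remark}

No Bochner formula is available on $X$, so curvature is used only in the models. The first key step is to recover the Dirichlet energy of $X$ from its coarse geometry. We move a function to a model, smooth it there, and move it back. This doubles the scale on which its Lipschitz constant is controlled, at a summable cost in energy. Solutions on $X$ are then almost solutions on the models. The second key step is to use the heat flow of the models to pass a Lipschitz bound down through the scales, again losing only a summable factor. A blow-up argument then gives the constants in (\ref{LY}).

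Several ideas come from earlier work. Closeness at all scales as a hypothesis goes back to Reifenberg, and in intrinsic form to \cite[Appendix 1]{CC}. It was observed in \cite{CMT} that a small Kato constant implies closeness to $\RCD(0,n)$ spaces. Comparing energies through a coupling is in the spirit of \cite{GMS,BIK}, and the iteration is of Campanato type, as in \cite{AL}. Lipschitz bounds were derived from semigroup estimates in \cite{KRS}, and a Dini criterion on a fixed $\RCD$ space appears in \cite{HW}. The jump of dimension in (c) resembles an example in \cite{KR}.

\section{Proof of main theorem}\label{sec2}

For a locally Lipschitz function $v$, let $L_sv(x)$ be the Lipschitz constant of $v$ on $B(x,s)$, and let $L_0v=\lim_{s\to0}L_sv$. From now on $|\nabla v|$ is the minimal weak upper gradient, so $|\nabla v|\le\lip v\le L_0v$ a.e. The energy $\int|\nabla u|^2dm$ is lower semicontinuous in $L^2$. Every $u\in W^{1,2}(X)$ is the $L^2$ limit of compactly supported Lipschitz functions $v_k$ with $L_0v_k\to|\nabla u|$ in $L^2$ \cite{AGS1}. The space is infinitesimally Hilbertian if the energy is quadratic.

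The constants $c,C$ depend only on $N$ unless we say otherwise. The condition $\AR(N,a,R)$ is invariant under scaling, and it remains true if $a$ or $R$ is decreased. A model for $B(x,r)$ is \emph{normalized} if units are chosen so that $r=1$ and $\mu(B_1)=1$, where $B_s:=B_Z(x,s)$.

We use the following facts about an $\RCD(-\eps,N)$ space $(Y,d,\mu)$ with $0\le\eps\le1$, its heat flow $P_t$ and its heat kernel $H_t$, for $0<t\le1$.
\begin{enumerate}
\item[(F1)] The Bishop-Gromov and Poincar\'e inequalities hold, and the class of such pointed spaces, with normalized measures, is compact \cite{EKS,GMS,Raj}. If $|\nabla f|\le g$ a.e. and $g$ is continuous, then $L_sf(y)\le\sup_{B(y,2s)}g$ \cite{AGS2}.
\item[(F2)] $|\nabla P_tf|\le e^{\eps t}P_t|\nabla f|$, $\Lip P_tf\le e^{\eps t}\Lip f$, and $\Lip P_tf\le Ct^{-1/2}\sup|f|$ \cite{AGS2,Sav}. Also $\|P_tf-f\|_2\le\sqrt t\,\|\nabla f\|_2$.
\item[(F3)] $(P_tg)^2(z)\le e^{Cd(y,z)^2/t}P_t(g^2)(y)$ for $g\ge0$ \cite{Li}.
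\item[(F4)] $H_t(y,z)+\sqrt t\,|\nabla_zH_t(y,z)|\le C\mu(B(y,\sqrt t))^{-1}e^{-d(y,z)^2/5t}$ \cite{JLZ}. In particular, $\int d(y,z)^2H_t(y,z)\,d\mu(z)\le Ct$.
\item[(F5)] If $\eps=0$, a positive solution on $Y\times(0,T)$ satisfies $|\nabla u|^2\le u\,\partial_tu+\frac N{2s}u^2$ a.e., at almost every time $s$ \cite[Corollary 1.5]{HZZ}.
\end{enumerate}

We need three lemmas, whose proofs are given in Sections \ref{sec3} and \ref{sec4}.

\begin{lemma}\label{PI}
If $X$ satisfies $\AR(N,18(N+2),R)$, then $X$ is infinitesimally Hilbertian, and for $r\le cR$ and $u\in W^{1,2}(X)$:
\[
m(B(x,2r))\le Cm(B(x,r)),\qquad \inf_{\lambda\in\R}\int_{B(x,r)}|u-\lambda|^2dm\le Cr^2\int_{B(x,8r)}|\nabla u|^2dm .
\]
\end{lemma}

The energy is then a strongly local regular Dirichlet form whose intrinsic distance is comparable to $d$. The De Giorgi-Nash-Moser theory therefore applies \cite{Sturm}; see \cite{HS} for time derivatives. After decreasing $c$, we have for $r\le cR$:
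\begin{enumerate}
\item[(H1)] If $w\ge0$ solves the heat equation on $B(x,2r)\times(t-4r^2,t]$, then $w\le C_Hw(x,t)$ on $B(x,r)\times[t-3r^2,t-r^2]$. Using smaller radii, also $w(x,s)\le C_Hw(x,t)$ for $s\in[t-r^2,t]$.
\item[(H2)] If $w$ is a solution on $B(x,r)\times(t-r^2,t+r^2)$, then so is $\partial_tw$, and $|\partial_tw|\le Cr^{-2}\sup|w|$ on the concentric cylinder of half the size.
\item[(H3)] There is $\gamma=\gamma(N)\in(0,\frac12]$ such that if $\Delta u=h$ on $B(x,2r)$, then $|u(p)-u(p')|\le C(d(p,p')/r)^\gamma(\sup|u|+r^2\sup|h|)$ on $B(x,r)$.
\end{enumerate}
We now fix the exponent in Theorem \ref{main}:
\begin{equation}\label{ab}
b=\frac{4(N+2)}{\gamma^2},\qquad a=6(b+1)(N+2).
\end{equation}
For the rest of this section, $X$ satisfies $\AR(N,a,R)$ and $\ell_*=\ell_*(N)$ is large.

\begin{lemma}\label{almost}
Let $\ell\ge\ell_*$ and $R\ge e^\ell$, and let $Y$ be a normalized $\ell^{-a}$-model for $B(x,1)$. Suppose that $\Delta u=h$ on $B(x,2)$, with $|u|,|h|\le1$. Let $\bar u:Z\to[-1,1]$ extend $u|_{B(x,1)}$ with $\gamma$-H\"older constant at most $C$. Then there is $f\in\R+W^{1,2}(Y)$ with $|f|\le1$ such that
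\[
\int_Y|\nabla f|^2d\mu\le C,\qquad\|f-\bar u\|_{L^2(B_{1/10},\mu)}\le C\ell^{-b\gamma},
\]
and, for every Lipschitz function $\psi$ on $Z$ vanishing outside $B_{1/30}$:
\begin{equation}\label{weak}
\Big|\int\langle\nabla f,\nabla\psi\rangle\,d\mu+\int h\psi\,dm\Big|\le C\ell^{-b/2}\big(\sup|\psi|+\Lip\psi\big).
\end{equation}
\end{lemma}

Such an extension $\bar u$ exists by (H3) and McShane's theorem.

\begin{lemma}\label{lipschitz}
Let $\ell\ge\ell_*$, $r\le Re^{-\ell}$ and $K>0$. Suppose that $\Delta u=h$ on $B(x,r)$, that $r|h|\le K$, and that
\[
|u(p)-u(p')|\le K\big(d(p,p')+\ell^{-4}r\big)\quad\text{for }p,p'\in B(x,r).
\]
Then $\lip u(x)\le(1+C/\ell)K$.
\end{lemma}

Taking $\ell=\ell_*$ and $K=2\ell_*^4r^{-1}\sup|u|+r\sup|h|$ gives (\ref{poisson}). Since $X$ is geodesic, solutions are locally Lipschitz. Combining (\ref{poisson}) with (H1) and (H2), every positive solution $w$ on $X\times(t-2\tau,t]$ with $\sqrt\tau\le cR$ satisfies
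\begin{equation}\label{back}
\lip w(x,t-\tau)\le C\tau^{-1/2}w(x,t).
\end{equation}

The next lemma can also be deduced from \cite[Theorem C]{BY}. We give a direct proof by point picking.

\begin{lemma}\label{time}
There is $A=A(N)$ such that every positive solution on $X\times(0,T)$ satisfies $\partial_tu\ge-Au/t$ for $t\le c^2R^2$.
\end{lemma}

\begin{proof}
Let $\kappa=1/(2C_H)$, $\Lambda^2=\log(2C_H)$ and $A=8\Lambda^2(1+1/\kappa)$. Suppose that the continuous function $Q=-\partial_tu/u$ exceeds $A/t_0$ at $(x_0,t_0)$. Given a point $(x,t)$, put $M=Q(x,t)$ and $r=\Lambda M^{-1/2}$. If $Q>(1+\kappa)M$ somewhere in $B(x,2r)\times(t-4r^2,t]$, move there and repeat, starting from $(x_0,t_0)$. The radii decrease geometrically, so all these cylinders lie in a compact subset of $X\times[t_0/2,t_0]$. Hence the process stops.

At the last point, normalize $u(x,t)=1$. The solution $w=\partial_tu+(1+\kappa)Mu$ is nonnegative on the cylinder, and $w(x,t)=\kappa M$. By (H1), $\partial_tu+Mu\le M/2$ on $\{x\}\times[t-r^2,t]$. Thus $e^{Ms}(u(x,s)-\frac12)$ is nonincreasing there, and
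\[
u(x,t-r^2)\ge\tfrac12+\tfrac12e^{\Lambda^2}>C_H .
\]
This contradicts (H1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only (\ref{LY}) remains. Let $\theta=1/\alpha$. It is enough to find $t_*=c(N,\alpha)R^2$ such that
\begin{equation}\label{short}
\theta\,\frac{(\lip u)^2}{u^2}-\frac{\partial_tu}{u}\le\frac N{2\theta t}\qquad\text{for }t\le t_* ,
\end{equation}
because for $t>t_*$ we can apply (\ref{short}) to the solution restarted at time $t-t_*$.

Suppose there is no such $t_*$. Then (\ref{short}) fails at points $(x_j,t_j)$, for solutions $u_j$ on spaces $X_j$ with $t_j/R_j^2\to0$. Rescale so that $u_j(x_j,t_j)=1$ and $\lambda_j^2+1/t_j=1$, where $\lambda_j=\lip u_j(x_j,t_j)$. Then $t_j\ge1$ and $R_j\to\infty$. Shift time so that the chosen point is $(x_j,0)$. Along a subsequence, $\lambda_j\to\lambda$ and $t_j\to T\in[1,\infty]$, and we have
\begin{equation}\label{violation}
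\lambda^2+\frac1T=1,\qquad\partial_tu_j(x_j,0)<\theta\lambda_j^2-\frac N{2\theta t_j}\le1 .
\end{equation}

\medskip
{\bf Claim 1:} For $0<\tau\le1/8$ and large $j$, at the point $(x_j,-\tau)$:
\[
|u_j-1|\le C\tau,\qquad\partial_tu_j\le\partial_tu_j(x_j,0)+C\tau,\qquad\lip u_j\ge\lambda_j-C\sqrt\tau .
\]

By Lemma \ref{time}, $w_j=\partial_tu_j+3Au_j$ is a positive solution on $X_j\times(-\frac12,0]$, and $w_j(x_j,0)\le C$ by (\ref{violation}). By (H1), both $u_j$ and $w_j$ are bounded on $\{x_j\}\times[-\frac18,0]$. Hence so is $\partial_tu_j$, which gives the first inequality. Lemma \ref{time} applied to $w_j$ gives $\partial_tw_j\ge-C$ on the same segment, and the second follows. Finally, (\ref{back}) applied to $u_j$ and $w_j$ gives $\lip\partial_tu_j(x_j,-s)\le Cs^{-1/2}$. For fixed $j$, the function $\partial_tu_j$ is Lipschitz in space near $x_j$, uniformly for times in $[-\tau,0]$. So we may integrate in $s$, which gives the third inequality.

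\medskip
{\bf Claim 2:} After normalizing the measures and passing to a subsequence, $(X_j,x_j)$ converges to an $\RCD(0,N)$ space $(Y,y)$. Moreover, $u_j\to u$ and $\partial_tu_j\to\partial_tu$ locally uniformly, where $u\ge0$ solves the heat equation on $Y\times(-T,0)$.

Since $R_j\to\infty$, we can let $\rho_j\to\infty$ so slowly that $B(x_j,\rho_j)$ has an $\eps_j$-model with $\eps_j\rho_j^{N+1}\to0$. By (F1) these models subconverge to an $\RCD(0,N)$ space $Y$, which is then also the pointed measured Gromov-Hausdorff limit of $X_j$. Realize the convergence in a common proper metric space. Then, for each fixed $\rho$, the space $Y$ is an $\ell_j^{-a}$-model for $B(x_j,\rho)$, where $\ell_j\to\infty$ and $\rho\le R_je^{-\ell_j}$.

Chaining (H1) bounds $u_j$ on bounded sets, for times in compact subsets of $(-T,0)$. By (H2) and (\ref{poisson}), $u_j$ and $\partial_tu_j$ are locally equi-Lipschitz, so they subconverge. Fix a time $s$ and apply Lemma \ref{almost}, rescaled, to $u_j(\cdot,s)$ on $B(x_j,\rho)$. The resulting functions $f_j$ have bounded energy and converge to $u(\cdot,s)$ in $L^2(B(y,\rho/10))$. Passing to the limit in (\ref{weak}) gives $\Delta u=\partial_tu$ on $B(y,\rho/30)$. Since $\rho$ is arbitrary, the claim follows.

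\medskip
{\bf Claim 3:} $\limsup_j\lip u_j(x_j,-\tau)\le L_0u(y,-\tau)$ for $0<\tau\le1/8$.

Let $K>L_0u(y,-\tau)$ and $\ell\ge\ell_*$. Choose $r$ so small that, on $B(y,2r)$ at time $-\tau$, the function $u$ is $K$-Lipschitz and $r|\partial_tu|\le K/2$. By uniform convergence, $u_j(\cdot,-\tau)$ satisfies the hypotheses of Lemma \ref{lipschitz} on $B(x_j,r)$ for large $j$. So the upper limit is at most $(1+C/\ell)K$. Now let $\ell\to\infty$ and $K\downarrow L_0u(y,-\tau)$.

\medskip
Apply (F5) to $u+\kappa$ and let $\kappa\downarrow0$. By continuity and (F1), for almost every $\tau$:
\[
(L_0u)^2\le u\,\partial_tu+\frac{N}{2(T-\tau)}u^2\qquad\text{at }(y,-\tau),
\]
where the last term is zero if $T=\infty$. Insert Claims 1 and 3 and (\ref{violation}), and let $\tau\to0$. We get
\[
\lambda^2\le\theta\lambda^2-\frac N{2\theta T}+\frac N{2T},\qquad\text{that is,}\qquad(1-\theta)\Big(\lambda^2+\frac N{2\theta T}\Big)\le0 .
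\]
This contradicts $\lambda^2+1/T=1$.
\end{proof}

\section{Proof of Lemmas \ref{PI} and \ref{almost}}\label{sec3}

In this section $b\ge2$ is arbitrary, $X$ satisfies $\AR(N,a,R)$ with $a=6(b+1)(N+2)$, and constants may also depend on $b$. Lemma \ref{PI} is obtained with $b=2$, so the choice (\ref{ab}) is not circular.

Let $Y$ be a normalized $\eps$-model for $B(x,1)$, with $\eps=\delta^{N+2}$ and $\delta$ small. By Bishop-Gromov, $\mu(B(y,s))\ge cs^N$ for $y\in Y\cap B_1$ and $s\le1$. Testing (ii) with $(\frac14-d(x,\cdot))_+$ and $(1-d(x,\cdot))_+$ gives $m(B_{1/4})\ge c$ and $m(B_{1/2})\le4$. This proves the doubling property in Lemma \ref{PI}.

For $\delta\le\sigma\le1/100$, take a maximal $\sigma$-separated set $\{z_j\}$ in $Y\cap B_{3/4}$, and define on $Z$:
\begin{equation}\label{pou}
\tilde\psi_j=\min\{1,(3-d(\cdot,z_j)/\sigma)_+\},\qquad\psi_j=\frac{\tilde\psi_j}{\max\{1,\sum_k\tilde\psi_k\}} .
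\end{equation}
Every ball of radius $10\sigma$ contains at most $C$ points $z_j$. So $\psi_j$ is $C/\sigma$-Lipschitz, vanishes outside $B_Z(z_j,3\sigma)$, and has $\int\psi_j\,d\mu\ge c\sigma^N$. Also $\sum\psi_j\le1$, with equality on $B_{2/3}$.

Take $\sigma=\delta$. By (ii), $\int\psi_j\,dm=(1+O(\delta))\int\psi_j\,d\mu$. Consider the measure
\[
\pi=\sum_j\frac{(\psi_jm)\otimes(\psi_j\mu)}{\int\psi_j\,d\mu}
\]
on $X\times Y$. It is concentrated on pairs $(p,q)$ with $d(p,q)\le6\delta$, and its marginals satisfy
\begin{equation}\label{marg}
\pi_X\le m,\quad\pi_Y\le(1+C\delta)\mu,\qquad\text{and on }B_{2/3}:\quad\pi_X=m,\quad\pi_Y\ge(1-C\delta)\mu .
\end{equation}
For $v$ on $X$ and $f$ on $Y$ we write
\[
\|f-v\|_\pi^2=\int_{\{p\in B_{1/8}\}}|f(q)-v(p)|^2\,d\pi(p,q).
\]
A \emph{cutoff} is a $C$-Lipschitz function $\chi:Z\to[0,1]$ vanishing outside $B_{1/10}$.

\begin{lemma}\label{extension}
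Let $\{U,V\}=\{X,Y\}$ and $3\delta\le\sigma\le1/100$. For every locally Lipschitz $v$ on $U$ there is a Lipschitz $v^*$ on $V$ such that, whenever $p\in U$, $q\in V\cap B_{1/2}$ and $d(p,q)\le6\delta$:
\[
L_\sigma v^*(q)\le(1+C\delta/\sigma)L_{20\sigma}v(p),\qquad|v^*(q)-v(p)|\le6\delta\,L_{20\sigma}v(p).
\]
\end{lemma}

\begin{proof}
Use (\ref{pou}) at scale $\sigma$. Extend $v|_{U\cap B_Z(z_j,6\sigma)}$ to a function $v_j$ on $Z$ with the same Lipschitz constant, and put $v^*=\sum\psi_jv_j$. Only indices with $d(z_j,q)<4\sigma$ contribute on $B(q,\sigma)$. For these, $p\in B_Z(z_j,6\sigma)\subseteq B_Z(p,20\sigma)$. So $v_j(p)=v(p)$ and $\Lip v_j\le K:=L_{20\sigma}v(p)$, which gives the second inequality.

Given $q_1,q_2\in V\cap B_Z(q,\sigma)$, choose $p_2\in U$ within $\delta$ of $q_2$. Then $v_j(p_2)=v(p_2)$ for the same indices, and
\begin{multline*}
v^*(q_1)-v^*(q_2)=\sum_j\psi_j(q_1)\big(v_j(q_1)-v_j(q_2)\big)\\
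+\sum_j\big(\psi_j(q_1)-\psi_j(q_2)\big)\big(v_j(q_2)-v(p_2)\big).
\end{multline*}
The two sums are bounded by $Kd(q_1,q_2)$ and $C(\delta/\sigma)Kd(q_1,q_2)$.
\end{proof}

The next lemma moves functions in both directions, keeping the constant $1$ in front of the energy.

\begin{lemma}\label{transfer}
Let $\eta\le c$, and let $Y$ be a normalized $\eta^{3(N+2)}$-model for $B(x,1)$, so that $\delta=\eta^3$.
\begin{enumerate}
\item[(a)] Let $v$ be locally Lipschitz on $X$, let $\eta^2/2\le s\le\eta^2$, and let $E=\int_{B_{3/4}}(L_sv)^2dm$. There is $f\in\R+W^{1,2}(Y)$ such that $\int_Y|\nabla f|^2d\mu\le CE$, $\|f-v\|^2_\pi\le C\eta^2E$, and for every cutoff:
\[
\int\chi|\nabla f|^2d\mu\le\int\chi(L_sv)^2dm+C\eta E .
\]
\item[(b)] Let $f\in\R+W^{1,2}(Y)$ and $E=\int_Y|\nabla f|^2d\mu$. There is a Lipschitz $w$ on $X$ such that $\int_{B_{1/8}}(L_{\eta^2}w)^2dm\le CE$, $\|f-w\|_\pi^2\le C\eta^2E$, and for every cutoff:
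\[
\int\chi(L_{\eta^2}w)^2dm\le\int\chi|\nabla f|^2d\mu+C\eta E .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $v^*$ from Lemma \ref{extension} with $\sigma=s/20$, so that $\delta/\sigma\le C\eta$. Square its two inequalities and integrate against $\pi$, using (\ref{marg}) and $|\chi(p)-\chi(q)|\le C\delta$. This gives the last two estimates for $v^*$, together with $\int_{B_{1/2}}|\nabla v^*|^2d\mu\le CE$. Let $\lambda$ be the mean of $v^*$ on a ball of $Y$ lying between $Y\cap B_{1/4}$ and $B_{1/2}$. Let $\zeta$ be a $C$-Lipschitz function with values in $[0,1]$, equal to $1$ on $B_{1/5}$ and to $0$ outside $B_{1/4}$. Then $f=\lambda+\zeta(v^*-\lambda)$ agrees with $v^*$ on $B_{1/5}$. Its energy is at most $CE$ by the Poincar\'e inequality on $Y$.

(b) Let $F=P_{\eta^2}f$. By (F1)--(F3),
\[
(L_{20\eta^2}F)^2\le(1+C\eta)P_{\eta^2}|\nabla f|^2,\qquad\|F-f\|_2^2\le\eta^2E .
\]
Take $w=F^*$ from Lemma \ref{extension} with $\sigma=\eta^2$, and integrate against $\pi$ as before. This gives the first two estimates, and
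\[
\int\chi(L_{\eta^2}w)^2dm\le\int\chi P_{\eta^2}|\nabla f|^2d\mu+C\eta E=\int(P_{\eta^2}\chi)|\nabla f|^2d\mu+C\eta E .
\]
Finally, $|P_{\eta^2}\chi-\chi|\le C\eta$ by (F4).
\end{proof}

We now patch these local constructions. For $r\le cR$, let $\{x_i\}$ be a maximal $r/100$-separated set in $X$, and let $\{\chi_i\}$ be the partition of unity on $X$ given by the formula (\ref{pou}) with $\sigma=r/100$. By doubling, the balls $B(x_i,r)$ have bounded overlap. After rescaling, each $\chi_i$ extends to a cutoff for any model of $B(x_i,r)$. Put $B^i=B(x_i,r/8)$.

Let $w_i$ be Lipschitz functions, $w=\sum\chi_iw_i$, and $s\le\eta r$ with $\eta\le1/100$. The decomposition used in Lemma \ref{extension} shows that, for any function $v$, pointwise on $X$:
\[
L_sw\le\sum_i\chi_iL_sw_i+\frac Cr\sum_i1_{B^i}\big(sL_sw_i+|w_i-v|\big).
\]
Squaring,
\begin{equation}\label{patch}
(L_sw)^2\le(1+\eta)\sum_i\chi_i(L_sw_i)^2+C\sum_i1_{B^i}\Big(\eta(L_sw_i)^2+\frac{|w_i-v|^2}{\eta r^2}\Big).
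\end{equation}
For a bounded Borel function $\phi\ge0$, write $\phi^\rho(x)=\sup_{B(x,\rho)}\phi$.

\begin{lemma}\label{step}
Let $\eta\le c$, $r\le cR$ and $s=\eta^2r$. Suppose that every ball of radius $r$ has an $\eta^{3(N+2)}$-model. For every locally Lipschitz $v$ there is a locally Lipschitz $w$ such that, for all $\phi$:
\begin{align*}
\int\phi\,(L_sw)^2dm&\le(1+C\eta)\int\phi^{2r}(L_{s/2}v)^2dm,\\
\int\phi\,|w-v|^2dm&\le Cr^2\int\phi^{2r}(L_{s/2}v)^2dm .
\end{align*}
\end{lemma}

\begin{proof}
Let $E_i=\int_{B(x_i,r)}(L_{s/2}v)^2dm$. Apply Lemma \ref{transfer}(a) and then (b) on $B(x_i,r)$. We obtain $w_i$ with
\[
\int\chi_i(L_sw_i)^2dm\le\int\chi_i(L_{s/2}v)^2dm+C\eta E_i,\qquad\int_{B^i}\Big((L_sw_i)^2+\frac{|w_i-v|^2}{\eta^2r^2}\Big)dm\le CE_i .
\]
Put $w=\sum\chi_iw_i$. Multiply (\ref{patch}) and $|w-v|^2\le\sum\chi_i|w_i-v|^2$ by $\phi$ and integrate. The lemma follows, since $\sup_{B^i}\phi\le\phi^{2r}$ on $B(x_i,r)$.
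\end{proof}

Iterating from an arbitrarily small scale, we can replace $L_sv$ by the true gradient.

\begin{lemma}\label{energy}
Let $\ell\ge\ell_*$, $R\ge e^\ell$ and $\xi=\ell^{-b}$, and let $Y$ be a normalized $\ell^{-a}$-model for $B(x,1)$. Let $u\in W^{1,2}(X)$ and $E>\int_{B_1}|\nabla u|^2dm$. There is $f\in\R+W^{1,2}(Y)$ such that $\int_Y|\nabla f|^2d\mu\le CE$, $\|f-u\|_\pi^2\le C\xi^2E$, and for every cutoff:
\begin{equation}\label{liminf}
\int\chi|\nabla f|^2d\mu\le\int\chi|\nabla u|^2dm+C\xi E .
\end{equation}
\end{lemma}

\begin{proof}
We may decrease $R$ to $e^\ell$. Put $\eta=\ell^{-2b-2}$, so that $\ell^{-a}=\eta^{3(N+2)}$ and $\eta\le\xi$. For $k\ge0$ let
\[
s_k=2^{-k}\eta^2,\qquad\lambda_k=\log(R/s_k),\qquad\eta_k=\lambda_k^{-b-1},\qquad r_k=s_k/\eta_k^2 .
\]
If $\ell_*$ is large, then $\ell+k\log2\le\lambda_k\le2\ell+k$ and $\log(R/r_k)\ge\sqrt{\lambda_k}$. So balls of radius $r_k$ have models with error $\lambda_k^{-a/2}=\eta_k^{3(N+2)}$. Moreover,
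\[
\sum_k\eta_k\le C\xi,\qquad\rho:=2\sum_kr_k\le C\eta^2\ell^{2b+2}\le C\xi .
\]

Given $\kappa>0$, choose a compactly supported Lipschitz $v$, and then an integer $J$, such that
\[
\|v-u\|_2+\big\|L_{s_J}v-|\nabla u|\big\|_2<\kappa .
\]
Starting from $v$, apply Lemma \ref{step} with $(\eta_k,r_k)$ for $k=J-1,\dots,0$. We obtain $v_0$ such that, with constants independent of $J$:
\begin{align*}
\int\phi\,(L_{s_0}v_0)^2dm&\le(1+C\xi)\int\phi^\rho(L_{s_J}v)^2dm,\\
\int\phi\,|v_0-v|^2dm&\le C\xi^2\int\phi^\rho(L_{s_J}v)^2dm .
\end{align*}
The second line uses the triangle inequality in $L^2(\phi\,m)$. Take $\phi=1_{B_{3/4}}$, for which $\phi^\rho\le1_{B_1}$, and $\phi=\chi$, for which $\phi^\rho\le\chi+C\xi1_{B_1}$. If $\kappa$ is small enough, Lemma \ref{transfer}(a) applied to $v_0$ gives the required $f$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{PI}]
Doubling was proved above. Take $b=2$ and apply Lemma \ref{energy} with $\ell=\ell_*$. By (\ref{marg}) and the Poincar\'e inequality on $Y$, for a suitable constant $\lambda$:
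\[
\int_{B_{1/8}}|u-\lambda|^2dm\le2\|f-u\|_\pi^2+C\int_{B_{1/4}}|f-\lambda|^2d\mu\le CE .
\]
Letting $E$ decrease to $\int_{B_1}|\nabla u|^2dm$ gives the Poincar\'e inequality on $X$.

Now let $u,v\in W^{1,2}(X)$ and $r=Re^{-\ell}$. Choose $E_i>\int_{B(x_i,r)}(|\nabla u|^2+|\nabla v|^2)dm$ with $\sum E_i$ bounded independently of $\ell$. On a model $(Y_i,\mu_i)$ for $B(x_i,r)$, Lemma \ref{energy} gives $f_i$ and $g_i$ corresponding to $u$ and $v$. Lemma \ref{transfer}(b) applied to $f_i\pm g_i$ gives functions $w_i^\pm$ with $\int_{B^i}|w_i^\pm-(u\pm v)|^2dm\le C\xi^2r^2E_i$. So $w^\pm=\sum\chi_iw_i^\pm$ tends to $u\pm v$ in $L^2$ as $\ell\to\infty$.

Use (\ref{patch}) with $\xi$ in place of $\eta$, then the parallelogram identity on each $Y_i$, and then (\ref{liminf}):
\begin{align*}
\int\big(|\nabla w^+|^2+|\nabla w^-|^2\big)dm&\le\sum_i\int\chi_i\big(|\nabla(f_i+g_i)|^2+|\nabla(f_i-g_i)|^2\big)d\mu_i+O(\xi)\\
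&\le2\int\big(|\nabla u|^2+|\nabla v|^2\big)dm+O(\xi).
\end{align*}
By lower semicontinuity, the energy satisfies the parallelogram inequality. Replacing $u,v$ by $u+v,u-v$ gives the reverse inequality. Hence the energy is quadratic.
\end{proof}

\begin{proof}[Proof of Lemma \ref{almost}]
Caccioppoli's inequality gives $\int_{B_1}|\nabla u|^2dm\le C$. Cut off $u$ outside $B(x,1)$ and take $f$ from Lemma \ref{energy}, with $E=C$. Truncating $f$ to $[-1,1]$ preserves all three estimates. By (\ref{marg}) and the H\"older bound,
\[
\|f-\bar u\|_{L^2(B_{1/10},\mu)}\le C\|f-u\|_\pi+C\delta^\gamma\le C\xi^\gamma .
\]

To prove (\ref{weak}), assume $\sup|\psi|+\Lip\psi\le1$ and fix a cutoff $\chi$ equal to $1$ on $B_{1/20}$. For $|s|\le1$, let $w$ be given by Lemma \ref{transfer}(b) for $f+s\psi$. Then $\|w-u-s\psi\|_{L^2(B_{1/8},m)}\le C\xi$. Consider the competitor $\tilde u=\chi w+(1-\chi)u$. Since $\psi|\nabla\chi|=0$, the function $(w-u)|\nabla\chi|$ has $L^2$ norm at most $C\xi$. So, by convexity,
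\[
\int_{B_1}|\nabla\tilde u|^2dm\le\int_{B_1}\big(\chi|\nabla w|^2+(1-\chi)|\nabla u|^2\big)dm+C\xi .
\]
On the other hand, $\Delta u=h$ gives
\[
\int_{B_1}\big(|\nabla\tilde u|^2-|\nabla u|^2\big)dm\ge-2\int h(\tilde u-u)\,dm\ge-2s\int h\psi\,dm-C\xi .
\]
Combining these with Lemma \ref{transfer}(b) and (\ref{liminf}):
\begin{align*}
\int\chi|\nabla u|^2dm-2s\int h\psi\,dm&\le\int\chi|\nabla(f+s\psi)|^2d\mu+C\xi\\
&\le\int\chi|\nabla u|^2dm+2s\int\langle\nabla f,\nabla\psi\rangle\,d\mu+Cs^2+C\xi .
\end{align*}
Choosing $s=\pm\sqrt\xi$ gives (\ref{weak}).
\end{proof}

\section{Proof of Lemma \ref{lipschitz}}\label{sec4}

Now $a$ and $b$ are given by (\ref{ab}). Let $\ell\ge\ell_*$ and $R\ge e^\ell$, and let $Y$ be a normalized $\eps$-model for $B(x,1)$ with $\eps=\ell^{-a}$. Put
\[
\xi=\ell^{-b},\qquad t=\ell^{-4},\qquad\sigma=t^{1/\gamma}.
\]
The choice of $b$ gives $\eps\le\xi^{1/2}\le\xi^\gamma=\sigma^{N+2}$. Also $\sigma\le t$ and $\eps^\gamma\le t$.

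\medskip
{\bf Claim 1:} If $u$ and $\bar u$ are as in Lemma \ref{almost}, then $|P_t\bar u-\bar u|\le Ct$ on $Y\cap B_{1/100}$.

\begin{proof}
Fix $y\in Y\cap B_{1/100}$, let $\tau=\sigma^2$, and let $G=\int_\tau^tH_s(y,\cdot)\,ds$. For $f$ as in Lemma \ref{almost},
\[
P_tf(y)-P_\tau f(y)=-\int\langle\nabla f,\nabla G\rangle\,d\mu .
\]
By (F4), $\sup G+\Lip G\le C\sigma^{-N-1}$. Extend $G$ to a nonnegative function on $Z$ with the same bounds. Let $\zeta:Z\to[0,1]$ be $C$-Lipschitz, equal to $1$ on $B_{1/50}$ and to $0$ outside $B_{1/30}$.

Since $1-\zeta$ vanishes on $B(y,1/100)$, (F4) gives $\|\nabla((1-\zeta)G)\|_{L^2(\mu)}\le Ct$. For $\psi=\zeta G$, condition (ii) gives
\[
\int\psi\,dm\le\int G\,d\mu+C\eps\sigma^{-N-1}\le Ct .
\]
So by (\ref{weak}),
\[
|P_tf(y)-P_\tau f(y)|\le Ct+C\xi^{1/2}\sigma^{-N-1}\le Ct .
\]
For $s\in\{\tau,t\}$, splitting the integral into $B_{1/10}$ and its complement gives
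\[
|P_s(f-\bar u)(y)|\le C\sigma^{-N}\xi^\gamma+Cs\le Ct .
\]
Finally, $|P_\tau\bar u(y)-\bar u(y)|\le C\sigma^\gamma=Ct$ by the H\"older bound and (F4).
\end{proof}

{\bf Claim 2:} Suppose that on $B(x,2)$ we have $\Delta u=h$, $|h|\le1$, and $|u(p)-u(p')|\le d(p,p')+\lambda$, where $0\le\lambda\le\sqrt t$. Then on $B(x,1/200)$:
\begin{equation}\label{improve}
|u(p)-u(p')|\le\Big(1+C\frac{\lambda+t}{\sqrt t}\Big)d(p,p')+C_1t ,
\end{equation}
where $C_1=C_1(N)\ge1$ does not depend on $\lambda$.

\begin{proof}
We may assume $u(x)=0$, so $|u|\le3$. Apply Claim 1 to $u/3$, and let $\bar u$ be the corresponding extension of $u$. Let $g$ be the truncation to $[-3,3]$ of
\[
\inf_{p\in B(x,1)}\big(u(p)+d(p,\cdot)\big).
\]
It is $1$-Lipschitz on $Z$, and $|g-u|\le\lambda$ on $B(x,1)$. Hence $|g-\bar u|\le\lambda+C\eps^\gamma\le\lambda+Ct$ on $Y\cap B_{1/2}$. Define on $Y$:
\[
F=P_tg+P_t\big((\bar u-g)1_{B_{1/2}}\big).
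\]
By (F2), $\Lip F\le e^{\eps t}+C(\lambda+t)/\sqrt t$, which is at most $C$. By (F4), $|F-P_t\bar u|\le Ct$ on $Y\cap B_{1/100}$. So $|F-\bar u|\le Ct$ there, by Claim 1. To get (\ref{improve}), replace $p,p'$ by points of $Y$ within distance $\eps$. This changes $\bar u$ by at most $C\eps^\gamma\le Ct$.
\end{proof}

We can now finish the proof of Lemma \ref{lipschitz}. Let
\[
r_k=400^{-k}r,\qquad t_k=(\ell+k)^{-4},\qquad\Lambda=400C_1 .
\]
Increase $\ell_*$ so that $2\Lambda t_k\le\sqrt{t_k}$ and $t_k\le2t_{k+1}$ for all $k$. We show by induction that
\begin{equation}\label{induct}
|u(p)-u(p')|\le K_k\big(d(p,p')+\Lambda t_kr_k\big)\quad\text{on }B(x,r_k),
\end{equation}
where $K_0=K$ and $K_{k+1}=(1+C\sqrt{t_k})K_k$.

For $k=0$ this follows from the hypothesis. Assume it for $k$. Take $r_k/2$ as the unit of length and divide $u$ by $K_kr_k/2$. Since $r_k/2\le Re^{-(\ell+k)}$ and $r_k|h|\le K_k$, Claim 2 applies with $\ell+k$ in place of $\ell$ and with $\lambda=2\Lambda t_k$. In the original units it gives, on $B(x,r_{k+1})$:
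\[
|u(p)-u(p')|\le K_k\big((1+C\sqrt{t_k})\,d(p,p')+200C_1t_kr_{k+1}\big).
\]
This implies (\ref{induct}) for $k+1$.

Since $\sum\sqrt{t_k}\le C/\ell$, we have $K_k\le(1+C/\ell)K$ for all $k$. If $r_{k+1}\le d(x,p)<r_k$, then (\ref{induct}) gives
\[
|u(p)-u(x)|\le K_k(1+400\Lambda t_k)\,d(x,p).
\]
Letting $p\to x$ proves the lemma. \qed

\section{Proof of Proposition \ref{examples}}

Since $\sup_{\ell>0}\ell^ae^{-\beta\ell}<\infty$, having $Cr^\beta$-models for all small $r$ implies $\AR(N,a,R)$ for a suitable $R$.

We construct models as follows. Let $Y$ be an $\RCD(-\eps r^{-2},N)$ space. Let $F:B(x,2r)\to Y$ be a Borel map that changes distances by at most $\eps r$, such that $F_\#m$ has density in $[1-\eps,1+\eps]$ with respect to $\mu$ on $B(F(x),3r/2)$. Glue $X$ to $Y$ by
\[
d(p,q)=\inf_{p'\in B(x,2r)}\big(d(p,p')+\eps r+d(F(p'),q)\big).
\]
Then $d(p,F(p))=\eps r$, and the image of $F$ is dense in $B(F(x),3r/2)$. Comparing $\psi$ with $\psi\circ F$ and using Bishop-Gromov shows that $Y$ is a $C\eps$-model when $\eps$ is small. We also use that a smooth weighted manifold with convex boundary and $Ric_N\ge K$ is an $\RCD(K,N)$ space \cite{Han}.

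\medskip
\emph{Part (a).} We use the time change of \cite{CMT,BT}. Let $t=r^2$, $k=\Lambda t^\beta$, and $\lambda=1+(n-2)(N-2)/(N-n)$. Choose smooth $V\ge|Ric^-|$ and $W\ge|II^-|$ such that the quantity (\ref{kato}) formed with $V,W$ is at most $2k$. Let $\omega$ be the measure with density $V$ on ${\bf M}$ and density $W$ on $\partial{\bf M}$. The operator
\[
G\phi=\int_0^\infty e^{-s/t}\int H_s(\cdot,y)\phi(y)\,d\omega(y)\,ds
\]
has norm at most $4k$ on bounded functions. If $8\lambda k\le1$, then $\phi=\sum_{j\ge0}(\lambda G)^j1$ satisfies $1\le\phi\le1+8\lambda k$. It is a smooth solution of
\[
(t^{-1}-\Delta)(\phi-1)=\lambda V\phi,\qquad\partial_\nu\phi=\lambda W\phi .
\]
So $f=\lambda^{-1}\log\phi$ satisfies
\[
0\le f\le8k,\qquad\Delta f+\lambda|\nabla f|^2\le-V+8k/t,\qquad\partial_\nu f=W .
\]
By \cite[Section 2.3]{CMT}, the weighted manifold with metric $e^{2f}g$ and density $e^{2f}$ with respect to the volume of $g$ has
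\[
Ric_N\ge e^{-2f}\big(-|Ric^-|-\Delta f-\lambda|\nabla f|^2\big)\ge-8k/r^2 .
\]
Its second fundamental form is $e^f(II+Wg)\ge0$. The identity map shows that it is a $Ck$-model for every ball of radius $r$.

\medskip
\emph{Part (b).} Freeze the metric, or the functions $f$ and $h$, at the center of the ball. The result is a Euclidean convex body, or a rescaling of $({\bf M},g)$. The identity map shows that it is a $Cr^\beta$-model, with $C=C(n,\Lambda)$.

\medskip
\emph{Part (c).} Let $\varphi\ge0$ be a smooth function on $S^1$ that vanishes on one interval and is positive on another. For $0<\kappa\le1$, consider on $T^3$ the metric
\[
ds^2+f^2dx^2+\kappa^4f^{-2}dy^2,\qquad f(s)=\kappa+\varphi(s)^2 .
\]
Its volume form is $\kappa^2\,ds\,dx\,dy$. Also $\kappa^2/f\le\kappa\le f$, and $\sqrt f$ is Lipschitz uniformly in $\kappa$. Take a small ball of radius $r$ centered over $s_0$.

If $f(s_0)\le r^{4/3}$, then the fibers over $|s-s_0|\le4r$ have diameter at most $Cr^{4/3}$. The projection to $s$ shows that $\R$, with a multiple of Lebesgue measure, is a $Cr^{1/3}$-model. If $f(s_0)>r^{4/3}$, then $f/f(s_0)=1+O(r^{1/3})$ for $|s-s_0|\le4r$. So the flat torus with frozen coefficients is a $Cr^{1/3}$-model.

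As $\kappa\to0$, the tori converge to the space with metric $ds^2+\varphi^4dx^2$, where the circles over $\{\varphi=0\}$ are collapsed, and with normalized measure $ds\,dx$. It contains an open interval with Lebesgue measure and an open surface with a smooth positive measure. Uniform bi-Lipschitz equivalences with comparable measures would pass to the limit. But the measure of an $\RCD(K,N')$ space has a finite density with respect to Hausdorff measure of a single dimension \cite{BS}, a contradiction.

\medskip
\emph{Part (d).} Take a metric $d\rho^2+w(\rho)^2d\theta^2$ on $S^2$, smooth away from the pole $\rho=0$, with
\[
w=\rho\Big(1+\frac\kappa{\log(1/\rho)}\Big)\qquad\text{for }\rho\le1/10 .
\]
If the center of a small ball of radius $r$ has $\rho\le\sqrt r$, the plane is a $C\kappa/\log(1/r)$-model, with $C$ absolute. Otherwise, freezing coefficients gives a flat $O(\sqrt r)$-model. So $\AR(2,1,R)$ holds if $\kappa>0$ and $R$ are small.

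In the conformal coordinate $z=\exp(\int^\rho d\rho/w)e^{i\theta}$ we have $|z|\asymp\rho\log^\kappa(1/\rho)$, and the conformal factor is bounded near $0$. Let $\varphi$ be the lowest eigenfunction of the form $\phi(\rho)\cos\theta$, with $\phi>0$ and eigenvalue $\lambda$. It vanishes at the pole, and it is positive and superharmonic in a half disc. By Hopf's lemma, $\varphi\ge c|z|$ along $\theta=0$ near the pole, so $\varphi/\rho\to\infty$ there. The function $u=2\sup|\varphi|+e^{-\lambda t}\varphi$ is the required solution. \qed

\begin{remark}\label{remRO}
In the setting of \cite{RO}, one has $k(t)\le C(t^{1-n/2p}+t^{1/2})$ for small $t$. The first term comes from the heat kernel estimate in \cite[Section 3]{RO}; see also \cite{PRR}. For the second, let $\varrho$ be the distance to the boundary, which there satisfies $\Delta\varrho\ge-C$ in a collar. Let $\phi=\sqrt t\,\psi(\varrho/\sqrt t)$, where $\psi$ is smooth and nondecreasing, $\psi(0)=0$, $\psi'(0)=1$, and $\psi$ is constant on $[1,\infty)$. Then $\partial_\nu\phi=-1$ and $\Delta\phi\ge-C/\sqrt t$. Duhamel's formula for the Neumann semigroup gives
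\[
\int_0^t\int_{\partial{\bf M}}H_s\,dA\,ds=P_t\phi-\phi-\int_0^tP_s\Delta\phi\,ds\le C\sqrt t .
\]
Thus (\ref{LY}) holds in that setting for all $\alpha>1$ and $N>n$, with no factor that decays in time.
\end{remark}

\end{document}
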